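\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Compressible MHD with degenerate viscosity]{Global existence of weak solutions to the two-dimensional compressible MHD equations with degenerate viscosity}
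\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resistive magnetohydrodynamic equations for a barotropic fluid on the two-dimensional torus, when the viscosities and the electrical conductivity depend on the density and vanish in the vacuum. For a class of coefficients which includes the shear viscosities $\rho^\alpha$, $\frac12<\alpha\le2$, we construct global finite energy weak solutions for arbitrarily large data and every adiabatic exponent $\gamma>1$. The vacuum may have positive measure, and no cold pressure, drag or capillarity is added. The contribution of the Lorentz force to the Bresch--Desjardins entropy is cancelled by the time derivative of a density-weighted magnetic energy. The approximate solutions come from a Galerkin scheme with one additional scalar unknown, which has exact balance laws for both the energy and the entropy.
\end{abstract}

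\maketitle

\section{Introduction}\label{sec:intro}

This paper is devoted to the existence of global weak solutions of the compressible magnetohydrodynamic (MHD) system in $(0,\infty)\times\T$:
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\qquad\rho\ge0,\label{eq:mass}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma-\dive\St=JB^\perp,\label{eq:mom}\\
&\partial_tB=\nabla^\perp E,\qquad\dive B=0,\qquad J=\curl B=\sigma(\rho)\,(E-u\cdot B^\perp).\label{eq:max}
\end{align}
The unknowns are the density $\rho$, the planar velocity $u$ and the planar magnetic field $B$. The scalars $E$ and $J$ are the components of the electric field and of the current orthogonal to the plane, and $z^\perp=(-z_2,z_1)$. The last equation is Ohm's law with conductivity $\sigma(\rho)$. Where $\sigma>0$, eliminating $E$ gives the usual induction equation with resistivity $1/\sigma$. The viscous stress is
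\begin{equation}\label{eq:stress}
\St=2\mu(\rho)Du+\lambda(\rho)\dive u\,\Id,\qquad\lambda(s)=2\big(s\mu'(s)-\mu(s)\big).
\end{equation}
We consider the case $\mu(0)=\sigma(0)=0$, in which the vacuum carries neither viscous stress nor current.

When the shear viscosity is bounded below, the velocity belongs to $L^2_tH^1_x$, and the Lions--Feireisl theory has been extended to MHD by Ducomet and Feireisl \cite{DF}, Hu and Wang \cite{HW2} and Sart \cite{Sa}. This bound is lost when $\mu(0)=0$. Without a magnetic field, its substitute is the entropy of Bresch and Desjardins \cite{BD1,BD2}. Under the relation in \eqref{eq:stress} one can test the momentum equation with $u+\nabla\varphi(\rho)$, where $\varphi'(s)=2\mu'(s)/s$, and this controls the gradient of the density. Mellet and Vasseur \cite{MV} used this entropy to prove the stability of weak solutions. Existence without additional terms in the equations was then proved by Vasseur and Yu \cite{VY} and Li and Xin \cite{LX}, and for more general viscosities by Bresch, Vasseur and Yu \cite{BVY}.

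To our knowledge, no analogue of these existence theorems has been obtained for MHD in more than one dimension. The first obstacle is that the BD entropy balance contains the term
\begin{equation}\label{eq:bad}
\int JB^\perp\cdot\nabla\varphi(\rho)\,dx.
\end{equation}
Even away from the vacuum we only have $J\in L^2_{t,x}$ and $\nabla\rho\in L^\infty_tL^2_x$. A direct estimate of \eqref{eq:bad} would require $B\in L^2_tL^\infty_x$, which the energy does not give. The second obstacle is that the induction equation contains $u$ without a density weight, so that it gives no bound on $\partial_tB$ near the vacuum.

The closest earlier results avoid these obstacles by additional hypotheses. Hu and Wang \cite{HW1} prove the compactness of a sequence of weak solutions of the three-dimensional heat-conducting system, assuming that the magnetic fields are bounded in $L^\infty_{t,x}$. They also mention a similar independent work of Sart in two dimensions. Guo and Xie \cite{GX} construct solutions on $\T$ in the presence of a quantum capillarity term, whose dissipation is used to absorb \eqref{eq:bad}. H.~Li and Y.~Li \cite{LL} study the three-dimensional quantum system and its limit as the Planck constant vanishes. In \cite{HW1,GX,LL} the resistivity is required to be large at low densities, and the pressure contains a singular \emph{cold} component, which forces $\rho>0$ almost everywhere. More recent results with degenerate viscosity concern local strong solutions \cite{LLY} or one space dimension \cite{Sh}.

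We prove global existence for \eqref{eq:mass}--\eqref{eq:stress} with no additional term, for large data with arbitrary vacuum; see Theorem \ref{thm:main}. A model case is
\[
\mu(\rho)=\rho^\alpha,\quad\tfrac12<\alpha<1,\qquad\sigma(\rho)=\frac{\rho}{1+\rho}.
\]
The exponents $1\le\alpha\le2$ are also covered if the conductivity decays at high densities. For $\mu(\rho)=\rho$ a logarithmic decay is enough.

The proof has three main ingredients. First, we do not estimate \eqref{eq:bad}. If $g'=\sigma\varphi'$, exactly the same term appears in the evolution of $\frac12\int g(\rho)|B|^2$, and we subtract this quantity from the BD entropy. What remains is of size $\int\sqrt\mu\,|Du||B|^2$, and in two dimensions it is bounded by the energy alone. Second, we use the structure of Ohm's law to obtain compactness of $B$: the magnetic potential is compact in the fluid, and the current tends to zero in the vacuum.

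The third ingredient is the approximation. We look for the velocity in the form $u=v-a(t)\nabla\varphi(\rho)$, with $v$ in a finite-dimensional space. For constant $a$ this is the change of velocity behind the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ}. Here $a$ is an unknown, and its equation is chosen so that both $u$ and $u+\nabla\varphi(\rho)$ can be used as test functions. No higher-order regularization is then needed.

To pass to the limit in the convective term we use the renormalization of the velocity of Lacroix-Violet and Vasseur \cite{LV}. We combine it with a truncation of the density at a different scale, a technique of Antonelli and Spirito \cite{AS}.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the hypotheses, the definition of weak solutions, the main theorem, the entropy identity and a compactness lemma. In Section \ref{sec:app} we solve an approximating system and derive a truncated form of its momentum equation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

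\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We set $\T=\R^2/\mathbb Z^2$ and $Q_T=(0,T)\times\T$, and write $L^p_tX$ for $L^p(0,T;X)$. Bounds and convergences are understood to hold for every $T<\infty$, with constants that may depend on $T$. Subsequences are extracted diagonally in $T$ and are not relabelled. We put $(\nabla u)_{ij}=\partial_ju_i$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. For a matrix $M$, $M^s$ is the symmetric part and $M^\circ=M^s-\frac12(\tr M)\Id$. Thus $Du=(\nabla u)^s$. We often omit the argument $\rho$ of $\mu$, $\sigma$ and similar functions.

We say that $\partial_tq+\dive F=G$ \emph{holds weakly with datum} $q^0$ if $q,F,G\in L^1(Q_T)$ for all $T$ and
\[
\int q^0\phi(0)\,dx+\iint q\,\partial_t\phi+F\cdot\nabla\phi+G\phi\,dxdt=0\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\T).
\]
We use Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}$, which gives $L^\infty_tL^2\cap L^2_tH^1\subset L^4(Q_T)$. We also use the Aubin--Lions lemma in the form of \cite[Corollary 4]{Si}: if $X\subset Y\subset Z$ are Banach spaces and the first embedding is compact, then a sequence bounded in $L^2_tX$, with time derivatives bounded in $L^1_tZ$, is precompact in $L^2_tY$.

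\subsection{Hypotheses on the coefficients}
Let $\gamma>1$, and let $\mu,\sigma$ be continuous on $[0,\infty)$, and smooth and positive on $(0,\infty)$. We assume that for some $\alpha>\frac12$
\begin{equation}\label{eq:Hmu}
\alpha\mu(s)\le s\mu'(s)\le2\mu(s)\qquad\text{for all }s>0,
\end{equation}
and that
\begin{equation}\label{eq:Hsigma}
\sigma(0)=0,\qquad\sup_{s>0}\sigma(s)<\infty,\qquad\sup_{0<s\le1}\frac{\sigma(s)\sqrt{\mu(s)}}{s}<\infty,\qquad\int_1^\infty\frac{\sigma(s)\mu(s)}{s^2}\,ds<\infty.
\end{equation}
For example, one can take
\[
\mu(s)=s^\alpha,\quad\tfrac12<\alpha\le2,\qquad\sigma(s)=\frac{s^\theta}{(1+s)^{\theta+\kappa}},
\]
with $\theta>0$, $\theta\ge1-\frac\alpha2$, $\kappa\ge0$ and $\kappa>\alpha-1$. Another example is $\mu(s)=s$ with $\sigma(s)=s(1+s)^{-1}\log^{-2}(e+s)$. Condition \eqref{eq:Hsigma} only gives upper bounds at extreme densities. In particular, $\sigma$ may be constant on any prescribed compact subset of $(0,\infty)$.

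We define
\[
\varphi(s)=\int_1^s\frac{2\mu'(r)}{r}\,dr,\qquad\psi(s)=\int_0^s\frac{\mu'(r)}{\sqrt r}\,dr,\qquad g(s)=\int_0^s\sigma(r)\varphi'(r)\,dr,
\]
so that $\rho\nabla\varphi(\rho)=2\nabla\mu(\rho)=2\sqrt\rho\,\nabla\psi(\rho)$.

\begin{lemma}\label{lem:coef}
There is $C=C(\mu,\sigma)$ such that for all $s>0$
\begin{gather}
|\lambda|\le2\mu,\qquad\mu+\lambda\ge(2\alpha-1)\mu,\qquad s/\sqrt\mu\le C(1+s),\label{eq:c1}\\
0\le g\le C,\qquad g+sg'\le C\sqrt\mu.\label{eq:c2}
\end{gather}
Moreover $\mu(0)=0$, the function $\psi$ is a homeomorphism of $[0,\infty)$ comparable to $\mu(s)/\sqrt s$, and $\mu$, $\psi$, $\psi^{-1}$ have polynomial growth.
\end{lemma}

\begin{proof}
By \eqref{eq:Hmu}, $\mu(s)/\mu(1)$ lies between $s^\alpha$ and $s^2$. Together with $\mu+\lambda=2s\mu'-\mu$, this gives \eqref{eq:c1}. We also have $(1-\frac1{2\alpha})\psi'\le(\mu/\sqrt s)'\le\psi'$, which gives the statements on $\psi$. The inequality $\sigma\sqrt\mu\le Cs$ holds for $s\ge1$ as well, because $\sigma$ is bounded. Hence $g'\le C\mu'/\sqrt\mu$, and $g+sg'\le C\sqrt\mu$ follows. Finally $g'\le4\sigma\mu/s^2$ is integrable at infinity.
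\end{proof}

\subsection{Weak solutions and the main result}
We write
\[
B=b^\perp,\qquad b=\bar b+\nabla A,\qquad E=\partial_tA,\qquad J=\Delta A,
\]
where $A$ is a periodic scalar function and the constant $\bar b\in\R^2$ is fixed by the mean of the initial field. The first two equations of \eqref{eq:max} then hold identically, the Lorentz force is $-Jb$, and Ohm's law becomes
\begin{equation}\label{eq:ohm}
\sigma(\rho)\,(\partial_tA+u\cdot b)=\Delta A.
\end{equation}
The initial data satisfy
\begin{equation}\label{eq:data}
\rho^0\ge0,\quad\int\rho^0\,dx>0,\quad\psi(\rho^0)\in H^1(\T),\quad\sqrt{\rho^0}\,u^0\in L^2(\T),\quad A^0\in H^1(\T).
\end{equation}
Thus $B^0$ is an arbitrary divergence-free field in $L^2$. For $\mu(s)=s^\alpha$ the condition on the density is $(\rho^0)^{\alpha-1/2}\in H^1$. By Lemma \ref{lem:coef}, $\rho^0\in L^q$ for all $q<\infty$, and the initial energy
\[
\En^0=\int\frac12\rho^0|u^0|^2+\frac{(\rho^0)^\gamma}{\gamma-1}+\frac12|\bar b+\nabla A^0|^2\,dx
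\]
is finite. As in \cite{LV,BVY}, the quantity $\sqrt\mu\,\nabla u$ is represented by a tensor $\MT$.

\begin{definition}\label{def:ws}
A quadruple $(\rho,u,A,\MT)$, with $\rho\ge0$ and with $u=0$, $\MT=0$ on $\{\rho=0\}$, is a global finite energy weak solution of \eqref{eq:mass}--\eqref{eq:stress} if it has the following properties.
\begin{enumerate}
\item Integrability. For all $T,q<\infty$,
\begin{gather*}
\rho\in C([0,T];L^q),\qquad\psi(\rho)\in L^\infty_tH^1,\qquad\sqrt\rho\,u\in L^\infty_tL^2,\\
\MT\in L^2(Q_T),\qquad A\in L^\infty_tH^1\cap L^2_tH^2.
\end{gather*}
\item Continuity equation. Equation \eqref{eq:mass} holds weakly with datum $\rho^0$.
\item Momentum equation. With $\St=2\sqrt\mu\,\MT^s+\frac{\lambda}{\sqrt\mu}(\tr\MT)\Id$, the equation
\[
\partial_t(\rho u)+\dive(\rho u\otimes u+\rho^\gamma\Id-\St)=-Jb
\]
holds weakly with datum $\rho^0u^0$.
\item Velocity gradient. In the sense of distributions,
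\[
\nabla(\mu(\rho)u)=\sqrt{\mu(\rho)}\,\MT+\sqrt\rho\,u\otimes\nabla\psi(\rho).
\]
\item Ohm's law. We have $J=\sqrt{\sigma(\rho)}\,j$, where $j\in L^2(Q_T)$ and $j=0$ on $\{\rho=0\}$. For every $\chi\in C_c^\infty(0,\infty)$ the equation
\begin{equation}\label{eq:ohmw}
\partial_t(\chi(\rho)A)+\dive(\chi(\rho)Au)=\chi(\rho)\Big(\frac{j}{\sqrt\sigma}-u\cdot\bar b\Big)+\frac{\chi(\rho)-\rho\chi'(\rho)}{\sqrt\mu}\,A\tr\MT
\end{equation}
holds weakly with datum $\chi(\rho^0)A^0$.
\item Energy inequality. For a.e.\ $t>0$,
\begin{multline*}
\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+\frac12|b|^2\Big)(t)\,dx\\
+\int_0^t\!\!\int_{\{\rho>0\}}2|\MT^\circ|^2+\Big(1+\frac\lambda\mu\Big)(\tr\MT)^2+j^2\,dxds\le\En^0.
\end{multline*}
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and assume \eqref{eq:Hmu} and \eqref{eq:Hsigma}. For every $\bar b\in\R^2$ and all initial data satisfying \eqref{eq:data}, there is a global finite energy weak solution of \eqref{eq:mass}--\eqref{eq:stress}. For every $T>0$ it satisfies
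\begin{equation}\label{eq:BD}
\|\nabla\psi(\rho)\|_{L^\infty_tL^2}^2+\|\MT\|_{L^2(Q_T)}^2\le C\,\Phi_T(\rho^0,\En^0),
\end{equation}
where $C$ depends only on $\mu$ and $\sigma$, and
\[
\Phi_T(\rho^0,\En^0)=\|\nabla\psi(\rho^0)\|_{L^2}^2+\En^0+(\En^0)^{3/2}+|\bar b|^2\sqrt{T\En^0}.
\]
In particular, the bound is uniform in time if the magnetic field has mean zero.
\end{theorem}

\begin{remark}
For smooth solutions of \eqref{eq:mass}, condition (5) expresses \eqref{eq:ohm}: on $\{\rho>0\}$ the law is equivalent to \eqref{eq:ohmw}, and on $\{\rho=0\}$ it reads $J=0$. Unlike the velocity, the magnetic field is determined in the vacuum. Indeed, if two functions in $H^2$ agree on $\{\rho(t)>0\}$ and their Laplacians vanish on $\{\rho(t)=0\}$, an integration by parts shows that they coincide.

If $s^2/\sigma(s)$ is bounded by a polynomial, one may take $\chi(s)=s$ in \eqref{eq:ohmw}. To see this, use $s\chi_k(s)$ with $\chi_k$ as in \eqref{eq:trunc} below. The last term of \eqref{eq:ohmw} is then bounded by $Ck^{-1}(1+\rho)|A||\MT|$, and one can let $k\to\infty$. For $\sigma(s)=s/(1+s)$ this gives, on the whole torus,
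\[
\partial_t(\rho A)+\dive(\rho Au)+\rho u\cdot\bar b=(1+\rho)\Delta A.
\]
\end{remark}

\begin{remark}
The definition prescribes $A^0$ only on $\{\rho^0>0\}$, since a current initially placed in the vacuum cannot persist. Suppose that $A^0$ minimizes $\|\bar b+\nabla A\|_{L^2}$ among the functions equal to $A^0$ on $\{\rho^0>0\}$; this is automatic if $\rho^0>0$ a.e. Then $B(t)\to B^0$ in $L^2$ as $t\to0$ outside a null set. In fact, by \eqref{eq:ohmw} every weak $H^1$ limit of $A(t)$ is a competitor. By (2), (3), (6) and the lower semicontinuity of the kinetic energy, $\limsup\|B(t)\|_{L^2}\le\|B^0\|_{L^2}$. The claim follows from the uniqueness of the minimizer.
\end{remark}

\begin{remark}
The theorem does not cover a conductivity that stays positive in the vacuum, nor the case of three dimensions. In the entropy estimate, the dimension enters through the bound on $B$ in $L^4(Q_T)$ used in \eqref{eq:cubic}.
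\end{remark}

\subsection{The entropy identity}
We call a function \emph{regular} on a time interval if it is $C^1$ in time with values in $C^k(\T)$ for every $k$. The next lemma does not assume the momentum equation, so that it can be applied to Galerkin approximations.

\begin{lemma}\label{lem:ent}
Let $H$ be smooth on an open interval $I\subset(0,\infty)$, and let $P(s)=sH'(s)-H(s)$. Let $(\rho,u,A)$ be regular, with $\rho$ taking values in $I$, and satisfy \eqref{eq:mass} and \eqref{eq:ohm}. Put $w=u+\nabla\varphi(\rho)$ and
\begin{equation}\label{eq:res}
\Res=\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)-\dive\St+Jb.
\end{equation}
Then
\begin{align}
\int\Res\cdot u\,dx&=\frac d{dt}\int\frac12\rho|u|^2+H(\rho)+\frac12|b|^2\,dx+\int\St:\nabla u+\frac{J^2}\sigma\,dx,\label{eq:id1}\\
\int\Res\cdot w\,dx&=\frac d{dt}\int\frac12\rho|w|^2+H(\rho)+\frac{1-g}2|b|^2\,dx\notag\\
&\quad+\int\mu(\curl u)^2+2\mu'H''|\nabla\rho|^2+(1-g)\frac{J^2}\sigma+\mathbb M:Du\,dx,\label{eq:id2}
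\end{align}
where $\mathbb M=\frac12(g-\rho g')|b|^2\Id-g\,b\otimes b$ satisfies $|\mathbb M|\le C\sqrt\mu\,|b|^2$.
\end{lemma}

\begin{proof}
Let $D_t=\partial_t+u\cdot\nabla$. Divide \eqref{eq:ohm} by $\sigma$ and take the gradient. Since $\curl b=0$, we get $D_tb+(\nabla u)^Tb=\nabla(J/\sigma)$. For any smooth function $h$,
\begin{equation}\label{eq:renmass}
\partial_th(\rho)+\dive(h(\rho)u)=(h-\rho h')\dive u.
\end{equation}
Multiplying the equation for $b$ by $h(\rho)b$ and using $\dive b=J$, we obtain
\begin{equation}\label{eq:weighted}
\frac d{dt}\int\frac h2|b|^2\,dx+\int h\frac{J^2}\sigma+\frac{h'}\sigma Jb\cdot\nabla\rho\,dx=\int\Big(\frac{h-\rho h'}2|b|^2\Id-h\,b\otimes b\Big):Du\,dx.
\end{equation}
Note that $\dive(b\otimes b-\frac12|b|^2\Id)=Jb$ and $g'/\sigma=\varphi'$. The choices $h=1$ and $h=g$ therefore give
\begin{align}
\int Jb\cdot u\,dx&=\frac d{dt}\int\frac12|b|^2\,dx+\int\frac{J^2}\sigma\,dx,\label{eq:mag1}\\
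\int Jb\cdot\nabla\varphi(\rho)\,dx&=-\frac d{dt}\int\frac g2|b|^2\,dx-\int g\frac{J^2}\sigma\,dx+\int\mathbb M:Du\,dx.\label{eq:mag2}
\end{align}
Identity \eqref{eq:id1} follows from \eqref{eq:mag1} and from \eqref{eq:renmass} with $h=H$.

Next, \eqref{eq:renmass} with $h=\mu$ reads $\partial_t\mu+\dive(\mu u)+\frac\lambda2\dive u=0$. Its gradient is
\[
\rho D_t\nabla\varphi(\rho)=-2\dive\big(\mu(\nabla u)^T\big)-\nabla(\lambda\dive u)=-\dive\St+\nabla^\perp(\mu\curl u),
\]
which is the identity of Bresch and Desjardins. Hence
\[
\Res=\rho D_tw+\nabla P(\rho)-\nabla^\perp(\mu\curl u)+Jb.
\]
We multiply by $w$ and use $\curl w=\curl u$, $P'\varphi'=2\mu'H''$, \eqref{eq:mag1} and \eqref{eq:mag2}. This gives \eqref{eq:id2}. The bound on $\mathbb M$ follows from \eqref{eq:c2}.
\end{proof}

\subsection{Compactness of the density and of the magnetic field}
The next lemma will be used in both of our passages to the limit. Let $\mathcal H$ be the class of continuous functions $h$ on $[0,\infty)$ with polynomial growth and $h(0)=0$.

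\begin{lemma}\label{lem:comp}
Let $(\rho_k,u_k,A_k,\MT_k)$ satisfy conditions \emph{(1), (2), (5), (6)} of Definition \ref{def:ws}, with data $(\rho_k^0,A_k^0)$ and with numbers $\En_k^0$ on the right-hand side of \emph{(6)}. Assume that $(\rho_k^0,A_k^0)\to(\rho^0,A^0)$ in $L^2$, that $\int\rho^0\,dx>0$ and that $\En_k^0$ converges to a number $\En^0$. Assume also that $\nabla\psi(\rho_k)$ is bounded in $L^\infty_tL^2$ and $\MT_k$ is bounded in $L^2(Q_T)$.
\begin{enumerate}
\item[(i)] Along a subsequence,
\begin{align*}
&\rho_k\to\rho\ \text{ a.e.\ and in }C([0,T];L^q)\text{ for all }q<\infty,\\
&\psi(\rho_k)\weakto\psi(\rho)\ \text{ weakly-* in }L^\infty_tH^1,\\
&A_k\to A\ \text{ strongly in }L^2_tH^1\text{ and weakly-* in }L^\infty_tH^1\cap L^2_tH^2,\\
&\MT_k\weakto\widetilde\MT,\quad j_k\weakto\tilde\jmath\ \text{ weakly in }L^2(Q_T).
\end{align*}
\item[(ii)] Suppose in addition that $u_k\to u$ a.e.\ on $\{\rho>0\}$. Put $u=0$ on $\{\rho=0\}$, $\MT=\mathbf 1_{\{\rho>0\}}\widetilde\MT$ and $j=\mathbf 1_{\{\rho>0\}}\tilde\jmath$. Let $h\in\mathcal H$, and let $f_k$ be uniformly bounded functions converging a.e.\ on $\{\rho>0\}$ to a bounded function $f$. Then
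\begin{equation}\label{eq:conv}
\begin{aligned}
h(\rho_k)f_k&\to h(\rho)f&&\text{in }L^q(Q_T)\text{ for all }q<\infty,\\
h(\rho_k)f_k\sqrt{\rho_k}\,u_k&\to h(\rho)f\sqrt\rho\,u&&\text{in }L^q(Q_T)\text{ for all }q<2.
\end{aligned}
\end{equation}
Moreover $(\rho,u,A,\MT)$ satisfies conditions \emph{(1), (2), (5), (6)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mass is conserved, so at each time $\rho_k\le C$ on half of the torus. By Poincar\'e's inequality, $\psi(\rho_k)$ is bounded in $L^\infty_tH^1$. Since $\psi^{-1}$ is continuous with polynomial growth, the functions $\rho_k(t)$ lie in a fixed compact subset of each $L^q$. Moreover $\partial_t\rho_k$ is bounded in $L^\infty_tH^{-3}$. The statements on the density follow from the Arzel\`a--Ascoli theorem.

By (6), $\nabla A_k$ is bounded in $L^\infty_tL^2$, and $j_k$ and $\Delta A_k$ are bounded in $L^2(Q_T)$. To bound the mean of $A_k$, choose $0\le\chi\in C_c^\infty(0,\infty)$ with $\chi(s)=s$ on $[1/R,R]$. For $R$ and $k$ large,
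\[
\int\chi(\rho_k)\,dx\ge\int\rho_k^0\,dx-\frac{1+\|\rho_k\|_{L^2}^2}R\ge c>0.
\]
Let $m_k(t)=\int\chi(\rho_k)A_k\,dx$. Poincar\'e's inequality gives $\|A_k\|_{L^2}\le C(1+|m_k|)$, and then \eqref{eq:ohmw} gives
\[
|m_k'|\le C\big(1+\|j_k\|_{L^2}+\|\MT_k\|_{L^2}\big)(1+|m_k|).
\]
By Gronwall's lemma, $A_k$ is bounded in $L^\infty_tH^1\cap L^2_tH^2$. We extract weak limits $A$, $\widetilde\MT$ and $\tilde\jmath$.

For any $\chi\in C_c^\infty(0,\infty)$, the sequence $\chi(\rho_k)A_k$ is bounded in $L^\infty_tW^{1,3/2}$. By \eqref{eq:ohmw}, its time derivative is bounded in $L^2_tH^{-3}$. Hence it converges strongly in $L^2(Q_T)$, necessarily to $\chi(\rho)A$. Consequently $\chi(\rho_k)(A_k-A)\to0$ in $L^2(Q_T)$. Take $\chi=1$ on $[1/R,R]$. Since $A_k-A$ is bounded in $L^4(Q_T)$ and $|\{\rho_k>R\}|\le C/R$,
\[
\limsup_{k\to\infty}\iint_{Q_T}\sigma(\rho_k)|A_k-A|^2\,dxdt\le C\sup_{s\le1/R}\sigma(s)+CR^{-1/2}.
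\]
The right-hand side tends to zero as $R\to\infty$, because $\sigma(0)=0$. Therefore
\[
\iint_{Q_T}|\nabla(A_k-A)|^2\,dxdt=\iint_{Q_T}\big(\Delta A-j_k\sqrt{\sigma(\rho_k)}\big)(A_k-A)\,dxdt\to0.
\]

(ii) On $\{\rho>0\}$ both sequences in \eqref{eq:conv} converge a.e., and they are bounded in all the indicated spaces, so Vitali's theorem applies. On $\{\rho=0\}$ we have $h(\rho_k)\to0$ in every $L^q$, and H\"older's inequality applies. This proves \eqref{eq:conv}.

Condition (1) follows from (i) and Fatou's lemma. Condition (2) follows from \eqref{eq:conv} with $h(s)=\sqrt s$. Since $\sqrt\sigma\in\mathcal H$, we have $\Delta A=\sqrt{\sigma(\rho)}\,\tilde\jmath=\sqrt{\sigma(\rho)}\,j$. To pass to the limit in \eqref{eq:ohmw}, note that $A_k\to A$ in every $L^q(Q_T)$, and apply \eqref{eq:conv} to $\chi$, $\chi/\sqrt s$, $\chi/\sqrt\sigma$ and $(\chi-s\chi')/\sqrt\mu$.

For (6), multiply the $k$-th inequality by a nonnegative continuous function of $t$ with compact support, and integrate. The kinetic energy is handled by Fatou's lemma, and the other two energies converge. On $\{\rho>0\}$ the bounded coefficient $(1+\lambda/\mu)^{1/2}(\rho_k)$ converges a.e., so the dissipation is lower semicontinuous by weak convergence in $L^2$.
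\end{proof}

\section{The approximating system and its properties}\label{sec:app}

\subsection{The approximating system}
Mollify $\psi(\rho^0)$, add $1/n$ and apply $\psi^{-1}$. Mollify also $\sqrt{\rho^0}\,u^0$ and $A^0$. After passing to a subsequence, this gives smooth data $(\rho_n^0,u_n^0,A_n^0)$ with $\rho_n^0>0$ and
\begin{equation}\label{eq:datan}
\psi(\rho_n^0)\to\psi(\rho^0),\quad A_n^0\to A^0\quad\text{in }H^1,\qquad\sqrt{\rho_n^0}\,u_n^0\to\sqrt{\rho^0}\,u^0\quad\text{in }L^2,
\end{equation}
with convergence also almost everywhere. Then $\rho_n^0\to\rho^0$ in every $L^q$. Choose $0<\delta_n\le e^{-2n}$ such that $\delta_n\le\rho_n^0\le1/\delta_n$.

We confine the density to $I_n=(\delta_n/2,2/\delta_n)$ by a barrier. Let $d(s)=\dist(s,\partial I_n)$. Let $K_n\in C^\infty(I_n)$ be convex, with $K_n=0$ on $[\delta_n,1/\delta_n]$ and $K_n''=d^{-6}$ near the endpoints of $I_n$. We set
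\[
H_n(s)=\frac{s^\gamma}{\gamma-1}+\frac{s\log s-s+1}n+K_n(s).
\]
The three terms are nonnegative and convex. The corresponding pressure $P_n=sH_n'-H_n$ satisfies
\[
\nabla P_n(\rho)=\nabla\rho^\gamma+\frac1n\nabla\rho+\rho K_n''(\rho)\nabla\rho.
\]
On $I_n$ we have, with positive constants depending on $n$,
\begin{equation}\label{eq:barrier}
H_n\ge c_nd^{-4},\qquad H_n''\ge c_nd^{-6},\qquad0\le K_n''\le C_nd^{-6}.
\end{equation}
Since $K_n(\rho_n^0)=0$,
\begin{equation}\label{eq:En}
\En_n^0:=\int\frac12\rho_n^0|u_n^0|^2+H_n(\rho_n^0)+\frac12|\bar b+\nabla A_n^0|^2\,dx\to\En^0\qquad\text{as }n\to\infty.
\end{equation}

\begin{proposition}\label{prop:app}
For every $n$ there are $(\rho_n,u_n,A_n)$ and a vector field $\Pi_n$ on $(0,\infty)\times\T$ with the following properties, where $\MT_n=\sqrt{\mu(\rho_n)}\,\nabla u_n$.
\begin{enumerate}
\item[(a)] $\delta_n/2\le\rho_n\le2/\delta_n$, $\rho_n\in L^\infty_tH^1$ and $u_n\in L^\infty_tL^2\cap L^2_tH^1$. Moreover $\Pi_n\in L^{8/7}(Q_T)$, and $\Pi_n=0$ a.e.\ on $\{\delta_n<\rho_n<1/\delta_n\}$.
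\item[(b)] Conditions \emph{(1), (2), (5), (6)} of Definition \ref{def:ws} hold with $\rho_n^0$, $A_n^0$ and $\En_n^0$.
\item[(c)] With $F_n=\nabla\rho_n^\gamma+\frac1n\nabla\rho_n+J_nb_n$, the equation
\begin{equation}\label{eq:momn}
\partial_t(\rho_nu_n)+\dive(\rho_nu_n\otimes u_n-\St_n)=-F_n-\Pi_n
\end{equation}
holds weakly with datum $\rho_n^0u_n^0$.
\item[(d)] With $C=C(\mu,\sigma)$,
\[
\|\nabla\psi(\rho_n)\|_{L^\infty_tL^2}^2+\iint_{Q_T}|\MT_n|^2+\mu'(\rho_n)\Big(\rho_n^{\gamma-2}+\frac1{n\rho_n}\Big)|\nabla\rho_n|^2\,dxdt\le C\,\Phi_T(\rho_n^0,\En_n^0).
\]
\end{enumerate}
\end{proposition}

\subsection{The Galerkin scheme}
In this subsection $n$ is fixed. Let $X_N$ be the space of $\R^2$-valued trigonometric polynomials of degree at most $N$, and let $\mathbb P_N$ be the $L^2$ projection onto it. The unknown of the scheme is a curve $y(t)=(v(t),a(t))\in X_N\times(0,\infty)$. It determines $\rho$, $u$ and $A$, in this order, through
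\begin{equation}\label{eq:par}
\partial_t\rho+\dive(\rho v)=2a\Delta\mu(\rho),\qquad u=v-a\nabla\varphi(\rho),\qquad\partial_tA+u\cdot b=\frac{\Delta A}{\sigma(\rho)}.
\end{equation}
The first equation is exactly \eqref{eq:mass} for the velocity $u$, so Lemma \ref{lem:ent} is available. With $\Res$ defined by \eqref{eq:res} for $P=P_n$, we require
\begin{equation}\label{eq:gal}
\int\Res\cdot\phi\,dx=0\quad\text{for all }\phi\in X_N,\qquad\int\Res\cdot\nabla\varphi(\rho)\,dx=\frac1N\frac{\dot a}a.
\end{equation}
The initial conditions are
\begin{equation}\label{eq:galdata}
\rho(0)=\rho_n^0,\qquad A(0)=A_n^0,\qquad a(0)=1,\qquad v(0)=\mathbb P_N\big(u_n^0+\nabla\varphi(\rho_n^0)\big).
\end{equation}

\begin{lemma}\label{lem:par}
Let $y\in C([t_0,t_1];X_N\times(0,\infty))$, and prescribe smooth data $\rho(t_0)>0$ and $A(t_0)$. Then \eqref{eq:par} has a unique regular solution $(\rho,A)$ with $\rho>0$. The norms of $\rho$, $1/\rho$ and $A$ in $C^1([t_0,t_1];C^k)$ are bounded in terms of $k$, $N$, the data, and upper bounds for $t_1-t_0$ and $\max(\|v\|_{L^2}+a+1/a)$.
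\end{lemma}

\begin{proof}
This follows from the classical theory of scalar parabolic equations \cite[Chapters III--V]{LSU}. In the first equation, the change of time $d\tau=a\,dt$ reduces matters to $a=1$, with $v$ replaced by $v/a$. The maximum principle bounds $\rho$ and $1/\rho$, so the equation is uniformly parabolic. The De Giorgi--Nash theorem then gives a H\"older bound. The function $m=\mu(\rho)$ solves
\[
\partial_tm-2\mu'(\rho)\Delta m+v\cdot\nabla m=-\rho\mu'(\rho)\dive v,
\]
whose leading coefficient is H\"older continuous. Thus $m$ is bounded in $W^{2,1}_q$ for all $q<\infty$. Differentiating in $x$ and repeating the $W^{2,1}_q$ estimate, we bound all spatial derivatives of $\rho$. The equation then bounds those of $\partial_t\rho$. The same $W^{2,1}_q$ estimates apply to the linear equation for $A$.

No time derivative of $y$ enters these bounds, so existence for continuous $y$ follows from existence for smooth $y$ by approximation. Uniqueness follows from the $L^2$ estimate for the difference of two regular solutions.
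\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}]
\emph{Step 1: local existence.} Put $z=\nabla\varphi(\rho)$. Then $\Res=\rho(\dot v-\dot az)+\mathcal G$, where
\[
\mathcal G=-a\rho\nabla\big(\varphi'(\rho)(2a\Delta\mu(\rho)-\dive(\rho v))\big)+\rho u\cdot\nabla u+\nabla P_n(\rho)-\dive\St+Jb.
\]
The system \eqref{eq:gal} says that for all $(\phi,\xi)\in X_N\times\R$
\[
\int\rho(\dot v-\dot az)\cdot(\phi-\xi z)\,dx+\frac{\dot a\,\xi}{Na}=-\int\mathcal G\cdot(\phi-\xi z)\,dx.
\]
The left-hand side is a positive definite bilinear form in $(\dot v,\dot a)$ and $(\phi,\xi)$. Hence \eqref{eq:gal} is equivalent to $\dot y=\mathcal V(y,\rho,A)$, where $\mathcal V$ is continuous on the open set
\[
\mathcal O=X_N\times(0,\infty)\times\{\rho\in C^3(\T):\rho(\T)\subset I_n\}\times C^2(\T).
\]

Consider a smooth state $(y_0,\rho(t_0),A(t_0))\in\mathcal O$, and let $\ell=1+|\mathcal V(y_0,\rho(t_0),A(t_0))|$. Let $\mathcal K$ be the set of $\ell$-Lipschitz curves $y$ on $[t_0,t_0+\tau]$ with $y(t_0)=y_0$. It is convex, and compact in the uniform norm. If $\tau$ is small, Lemma \ref{lem:par} shows that $(y,\rho,A)(t)$ stays within distance $C\tau$ of the initial state, uniformly for $y\in\mathcal K$. After decreasing $\tau$, it stays in $\mathcal O$ and $|\mathcal V|\le\ell$ along it. So the map
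\[
y\mapsto y_0+\int_{t_0}^t\mathcal V(y,\rho,A)\,ds
\]
sends $\mathcal K$ into itself. It is continuous by the bounds and the uniqueness in Lemma \ref{lem:par}. Schauder's theorem gives a fixed point, which is $C^1$. The corresponding $(\rho,u,A)$ is regular.

\smallskip
\emph{Step 2: estimates.} Consider a solution of \eqref{eq:par}--\eqref{eq:galdata} on an interval $[0,T^*)$. Since $u=v-az$ and $w=v+(1-a)z$, the equations \eqref{eq:gal} give
\begin{equation}\label{eq:tests}
\int\Res\cdot u\,dx=-\frac1N\frac{da}{dt},\qquad\int\Res\cdot w\,dx=-\frac1N\frac d{dt}(a-\log a).
\end{equation}
The first relation and \eqref{eq:id1} yield
\begin{equation}\label{eq:enN}
\int\Big(\frac12\rho|u|^2+H_n(\rho)+\frac12|b|^2\Big)(t)\,dx+\frac{a(t)}N+\iint_{Q_t}\St:\nabla u+\frac{J^2}\sigma\,dxds=e_N,
\end{equation}
where $e_N$ is the value of the left-hand side at $t=0$. As $N\to\infty$ we have $u(0)\to u_n^0$ in $L^2$, and hence $e_N\to\En_n^0$. By \eqref{eq:c1},
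\[
\St:\nabla u=2\mu|(\nabla u)^\circ|^2+(\mu+\lambda)(\dive u)^2\ge c\,\mu|Du|^2.
\]
Also $J^2\le CJ^2/\sigma$. Ladyzhenskaya's inequality gives $\|b\|_{L^4}^2\le C(|\bar b|^2+\|b\|_{L^2}\|J\|_{L^2})$. Therefore \eqref{eq:enN} implies
\begin{equation}\label{eq:cubic}
\iint_{Q_t}|\mathbb M:Du|\,dxds\le C\int_0^t\|\sqrt\mu\,Du\|_{L^2}\|b\|_{L^4}^2\,ds\le C\big(|\bar b|^2\sqrt{te_N}+e_N^{3/2}\big).
\end{equation}

Now integrate \eqref{eq:id2} in time, using the second relation in \eqref{eq:tests}. Since $g$ is bounded, the terms containing $g|b|^2$ and $gJ^2/\sigma$ are at most $Ce_N$. We use also
\[
2\nabla\psi(\rho)=\sqrt\rho\,w-\sqrt\rho\,u,\qquad|\nabla u|^2=|Du|^2+\tfrac12(\curl u)^2.
\]
With $C=C(\mu,\sigma)$, we obtain
\begin{equation}\label{eq:BDN}
\|\nabla\psi(\rho(t))\|_{L^2}^2+\frac{(a-\log a)(t)}N+\iint_{Q_t}\mu|\nabla u|^2+\mu'H_n''|\nabla\rho|^2\,dxds\le C\,\Phi_t(\rho_n^0,e_N).
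\end{equation}

\smallskip
\emph{Step 3: global existence.} Take a solution that cannot be extended, and suppose $T^*<\infty$. By \eqref{eq:BDN}, $a$ stays in a compact subset of $(0,\infty)$. Since $\sqrt\rho\,v=\sqrt\rho\,u+2a\nabla\psi(\rho)$ and $\rho>\delta_n/2$, the function $v$ is bounded in $L^2$. Lemma \ref{lem:par} then bounds $\rho$ and $A$ in $C^1([0,T^*);C^k)$ for every $k$.

In particular $\rho$ is uniformly Lipschitz. If $d(\rho(t,x_0))=r<\frac12$, then $d(\rho(t,\cdot))\le Cr$ on the disc of radius $r$ around $x_0$. By \eqref{eq:barrier} and \eqref{eq:enN} we get $cr^{-2}\le e_N$. So $\rho$ stays in a compact subset of $I_n$, and $(y,\rho,A)$ stays in a compact subset of $\mathcal O$. It follows that $\dot y$ is bounded, and that $(y,\rho,A)$ has a smooth limit in $\mathcal O$ as $t\to T^*$. Step 1 extends the solution, which is a contradiction.

\smallskip
\emph{Step 4: the limit $N\to\infty$.} Denote the global solution by $(\rho^N,u^N,A^N)$. Constants may now depend on $n$, but not on $N$. By \eqref{eq:par}, \eqref{eq:enN} and \eqref{eq:BDN}, Lemma \ref{lem:comp} applies with $\MT^N=\sqrt{\mu(\rho^N)}\,\nabla u^N$. Its part (i) gives limits $\rho_n$ and $A_n$. Since $\rho^N$ takes values in $I_n$, it is bounded in $L^\infty_tH^1$, and $u^N$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$. Let $u_n$ be a weak limit of $u^N$.

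Put $\Pi^N=\rho^NK_n''(\rho^N)\nabla\rho^N$. By \eqref{eq:barrier}, \eqref{eq:enN} and \eqref{eq:BDN}, the function $d(\rho^N)^{-2}$ is bounded in $L^\infty_tL^2$, and $d(\rho^N)^{-3}|\nabla\rho^N|$ is bounded in $L^2(Q_T)$. Hence $d(\rho^N)^{-2}$ is bounded in $L^2_tH^1$, and therefore in $L^4(Q_T)$. It follows that
\[
\|\Pi^N\|_{L^{8/7}(Q_T)}\le C\|d(\rho^N)^{-3}\|_{L^{8/3}(Q_T)}\|d(\rho^N)^{-3}\nabla\rho^N\|_{L^2(Q_T)}\le C.
\]
Let $\Pi_n$ be a weak limit. For $\chi\in C_c(\delta_n,1/\delta_n)$ we have $\chi(\rho^N)\Pi^N=0$, and $\chi(\rho^N)\to\chi(\rho_n)$ in $L^8(Q_T)$. Thus $\chi(\rho_n)\Pi_n=0$, and (a) holds.

By \eqref{eq:gal}, the time derivative of each fixed Fourier coefficient of $\rho^Nu^N$ is bounded in $L^{8/7}(0,T)$ for large $N$. Since $\rho^Nu^N$ is bounded in $L^\infty_tL^2$, it converges to $\rho_nu_n$ in $C([0,T];H^{-1})$. Pairing with $u^N\weakto u_n$ in $L^2_tH^1$, we get
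\[
\iint_{Q_T}\rho^N|u^N|^2\,dxdt\to\iint_{Q_T}\rho_n|u_n|^2\,dxdt.
\]
Consequently $\iint_{Q_T}\rho^N|u^N-u_n|^2\,dxdt\to0$. So $u^N\to u_n$ in $L^2(Q_T)$ and, along a subsequence, almost everywhere.

Now Lemma \ref{lem:comp}(ii) gives (b). The same convergences allow us to pass to the limit in the first equation of \eqref{eq:gal}, written in conservative form, for any fixed trigonometric polynomial $\phi$. In the Lorentz force, $J^N$ converges weakly and $b^N$ strongly in $L^2(Q_T)$. This gives (c) by density. Finally, (d) follows from \eqref{eq:BDN} by lower semicontinuity.
\end{proof}

\subsection{The truncated momentum equation}
For a function $\beta$ on $\R^2$, we write $\beta'$ for its gradient and $\beta''$ for its Hessian.

\begin{lemma}\label{lem:ren}
Let $(\rho_n,u_n,A_n)$ be given by Proposition \ref{prop:app}. Let $\beta\in C_c^\infty(\R^2)$ and $\chi\in C_c^\infty(\delta_n,1/\delta_n)$. Then
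\begin{multline}\label{eq:ren}
\partial_t\big(\rho_n\chi(\rho_n)\beta(u_n)\big)+\dive\big(\rho_n\chi(\rho_n)\beta(u_n)u_n-\chi(\rho_n)\St_n\beta'(u_n)\big)\\
=-\chi(\rho_n)\beta'(u_n)\cdot F_n-R_n^1-R_n^2-R_n^3
\end{multline}
holds weakly with datum $\rho_n^0\chi(\rho_n^0)\beta(u_n^0)$, where
\begin{gather*}
R_n^1=\rho_n^2\chi'(\rho_n)\beta(u_n)\dive u_n,\qquad R_n^2=\chi(\rho_n)\,\St_n:\big(\beta''(u_n)\nabla u_n\big),\\
R_n^3=\chi'(\rho_n)\,\St_n:\big(\beta'(u_n)\otimes\nabla\rho_n\big).
\end{gather*}
\end{lemma}

\begin{proof}
We omit the index $n$, and constants may depend on it. Let $f_r$ be the convolution of $f$ in $x$ with a standard mollifier supported in the disc of radius $r$. We use the density-weighted average $\Lambda_rV=(\rho V)_r/\rho_r$, as in the study of the energy balance in \cite{LS}, and put $U=\Lambda_ru$. The mollified equations are
\begin{equation}\label{eq:moll}
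\partial_t\rho_r+\dive(\rho_rU)=0,\qquad\rho_r(\partial_tU+U\cdot\nabla U)=\dive(\St_r-\mathbb C_r)-(F+\Pi)_r,
\end{equation}
where $\mathbb C_r=(\rho u\otimes u)_r-\rho_rU\otimes U$. Recall that $u\in L^4(Q_T)$ and that $\rho$ and $1/\rho$ are bounded. Hence $U\to u$ in $L^4(Q_T)$ and $\mathbb C_r\to0$ in $L^2(Q_T)$ as $r\to0$.

We claim that $\nabla U\to\nabla u$ in $L^2(Q_T)$. The operator $\Lambda_r$ preserves constants, and $|\nabla\rho_r|\le C/r$. Let $c$ be the mean of $V$ on the disc $\mathcal D_r(x)$ of radius $r$ centred at $x$. By Poincar\'e's inequality,
\[
|\nabla\Lambda_rV(x)|\le\frac C{r^3}\int_{\mathcal D_r(x)}|V-c|\,dx'\le\frac C{r^2}\int_{\mathcal D_r(x)}|\nabla V|\,dx'.
\]
Thus $\|\nabla\Lambda_rV\|_{L^2(Q_T)}\le C\|\nabla V\|_{L^2(Q_T)}$, uniformly in $r$. If $V$ is smooth, then
\[
\nabla\Lambda_rV=\frac{(\rho\nabla V)_r+(V\otimes\nabla\rho)_r-\Lambda_rV\otimes\nabla\rho_r}{\rho_r}\to\nabla V\quad\text{in }L^2(Q_T),
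\]
because $\nabla\rho\in L^2(Q_T)$ and $\Lambda_rV\to V$ uniformly. The claim follows by density.

The functions $\rho_r$ and $U$ belong to $W^{1,1}(0,T;C^k)$ for all $k$. Their initial values are $(\rho^0)_r$ and $(\rho^0u^0)_r/(\rho^0)_r$. We may therefore apply the chain rule to \eqref{eq:moll}. This gives \eqref{eq:ren} with $(\rho,u,\St,F)$ replaced by $(\rho_r,U,\St_r-\mathbb C_r,(F+\Pi)_r)$.

Let $r\to0$. The functions $\nabla\rho_r$, $\nabla U$ and $\St_r-\mathbb C_r$ converge strongly in $L^2(Q_T)$, and $(F+\Pi)_r$ converges in $L^1(Q_T)$. All other factors are bounded and converge a.e.\ along a subsequence. The initial values converge uniformly. So every term passes to the limit, and the one containing $\Pi$ vanishes by Proposition \ref{prop:app}(a).
\end{proof}

\section{Global existence of weak solutions}\label{sec:main}

We now let $n\to\infty$. In this section constants do not depend on $n$ or on the truncation parameters.

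\subsection{Bounds independent of $n$}
By \eqref{eq:datan}, \eqref{eq:En} and Proposition \ref{prop:app},
\begin{equation}\label{eq:ub1}
\|\sqrt{\rho_n}\,u_n\|_{L^\infty_tL^2}+\|\nabla\psi(\rho_n)\|_{L^\infty_tL^2}+\|b_n\|_{L^\infty_tL^2}+\|\MT_n\|_{L^2(Q_T)}+\|j_n\|_{L^2(Q_T)}\le C.
\end{equation}
We pass to a subsequence as in Lemma \ref{lem:comp}(i). In particular $\rho_n$ is bounded in $L^\infty_tL^q$ for all $q<\infty$. Put $G_n=\sqrt{\mu(\rho_n)}\,\rho_n^{(\gamma-3)/2}\nabla\rho_n$. From \eqref{eq:Hmu}, \eqref{eq:c1} and Proposition \ref{prop:app}(d) we get
\begin{equation}\label{eq:ub2}
\|G_n\|_{L^2(Q_T)}+\Big\|\frac{\rho_n}{\sqrt{\mu(\rho_n)}}\Big\|_{L^2(Q_T)}\le C,\qquad\Big\|\frac{\sqrt{\mu(\rho_n)}}{\rho_n}\nabla\rho_n\Big\|_{L^2(Q_T)}\le C\sqrt n.
\end{equation}
The function $\Gamma(s)=\gamma s^{(\gamma+1)/2}/\sqrt{\mu(s)}$ belongs to $\mathcal H$, by \eqref{eq:c1} and $\gamma>1$. We have
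\begin{equation}\label{eq:Fn}
F_n=\Gamma(\rho_n)G_n+\sqrt{\sigma(\rho_n)}\,j_nb_n+\frac1n\nabla\rho_n,\qquad\Big\|\frac1n\nabla\rho_n\Big\|_{L^1(Q_T)}\le\frac C{\sqrt n}.
\end{equation}
Hence $F_n$ is bounded in $L^1(Q_T)$. No uniform bound on the barrier force $\Pi_n$ is needed, because it does not appear in \eqref{eq:ren}.

Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $l=1,2$ and $L,k\ge1$, define the truncations
\begin{equation}\label{eq:trunc}
\beta_L^l(\xi)=\xi_l\,\zeta(|\xi|/L),\qquad\chi_k(s)=\zeta(k^{-1}\log s).
\end{equation}
Then $\chi_k\in C_c^\infty(e^{-2k},e^{2k})$, $\chi_k=1$ on $[e^{-k},e^k]$, and
\begin{equation}\label{eq:tb}
|\beta_L^l(\xi)|\le\min(|\xi|,2L),\qquad|(\beta_L^l)'|\le C,\qquad|(\beta_L^l)''|\le\frac CL,\qquad|s\chi_k'(s)|\le\frac Ck.
\end{equation}

\subsection{Convergence of the velocity}

\begin{lemma}\label{lem:vel}
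Along a subsequence, $u_n$ converges a.e.\ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Fix $l$, $L$ and $k$, and let $q_n=\rho_n\chi_k(\rho_n)\beta_L^l(u_n)$ for $n\ge k$. By \eqref{eq:ub1}, the functions $\nabla\rho_n$, $\nabla u_n$ and $\St_n$ are bounded in $L^2$ on the set $\{e^{-2k}<\rho_n<e^{2k}\}$, uniformly in $n$. So $q_n$ is bounded in $L^2_tH^1$. By Lemma \ref{lem:ren}, $\partial_tq_n$ is bounded in $L^1_tH^{-3}$. Thus $(q_n)$ is precompact in $L^2(Q_T)$.

For $s\notin[e^{-k},e^k]$ we have $s\le e^{-k}(1+s^2)$. By the Cauchy--Schwarz inequality,
\[
\|\rho_nu_n^l-q_n\|_{L^1(Q_T)}\le\iint_{Q_T}\rho_n|u_n|\big(\mathbf 1_{\{|u_n|>L\}}+\mathbf 1_{\{|\log\rho_n|>k\}}\big)\,dxdt\le\frac CL+Ce^{-k/2}.
\]
Since $L$ and $k$ are arbitrary, $\rho_nu_n$ is precompact in $L^1(Q_T)$. A subsequence converges almost everywhere, and so does $\rho_n$. The claim follows.
\end{proof}

\subsection{Proof of the main theorem}

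\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:vel}, part (ii) of Lemma \ref{lem:comp} applies. It gives $(\rho,u,A,\MT)$ satisfying conditions (1), (2), (5) and (6) of Definition \ref{def:ws}. Estimate \eqref{eq:BD} follows from Proposition \ref{prop:app}(d) by lower semicontinuity. It remains to prove (3) and (4).

\smallskip
\emph{The momentum equation.} We may assume that $G_n\weakto G$ in $L^2(Q_T)$. Since $\Gamma(\rho_n)\to\Gamma(\rho)$ in $L^2(Q_T)$, we have $\nabla\rho^\gamma=\Gamma(\rho)G\in L^1(Q_T)$.

Fix $l$ and $L$. We apply Lemma \ref{lem:ren} with $\beta=\beta_L^l$ and $\chi=\chi_n$, which is allowed because $\delta_n\le e^{-2n}$. The truncation of the density is thus removed as $n\to\infty$, while that of the velocity stays fixed. We have $|\St_n|\le C\sqrt{\mu(\rho_n)}\,|\MT_n|$. By \eqref{eq:ub1}, \eqref{eq:ub2} and \eqref{eq:tb}, with all norms taken on $Q_T$,
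\begin{equation}\label{eq:rem}
\begin{aligned}
\|R_n^1\|_{L^1}&\le\frac{CL}n\Big\|\frac{\rho_n}{\sqrt{\mu(\rho_n)}}\Big\|_{L^2}\|\MT_n\|_{L^2}\le\frac{CL}n,\\
\|R_n^2\|_{L^1}&\le\frac CL\|\MT_n\|_{L^2}^2\le\frac CL,\\
\|R_n^3\|_{L^1}&\le\frac Cn\Big\|\frac{\sqrt{\mu(\rho_n)}}{\rho_n}\nabla\rho_n\Big\|_{L^2}\|\MT_n\|_{L^2}\le\frac C{\sqrt n}.
\end{aligned}
\end{equation}

The functions $\chi_n(\rho_n)\beta(u_n)$ and $\chi_n(\rho_n)\beta'(u_n)$ are uniformly bounded. They converge a.e.\ on $\{\rho>0\}$ to $\beta(u)$ and $\beta'(u)$, so they can be used as $f_n$ in \eqref{eq:conv}. With $h(s)=s$ and $h(s)=\sqrt s$ we get
\[
\rho_n\chi_n(\rho_n)\beta(u_n)\to\rho\beta(u),\qquad\rho_n\chi_n(\rho_n)\beta(u_n)u_n\to\rho\beta(u)u\qquad\text{in }L^1(Q_T).
\]
With $h=\sqrt\mu$ and $h=\lambda/\sqrt\mu$, and the weak convergence of $\MT_n$, we get
\[
\chi_n(\rho_n)\St_n\beta'(u_n)\weakto\St\beta'(u)\qquad\text{in }L^1(Q_T).
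\]
Next take $h=\Gamma$ and $h=\sqrt\sigma$. Since $\sigma$ is bounded and $b_n\to b$ in $L^2(Q_T)$, both
\[
\Gamma(\rho_n)\chi_n(\rho_n)\beta'(u_n)\qquad\text{and}\qquad\sqrt{\sigma(\rho_n)}\,\chi_n(\rho_n)\beta'(u_n)\cdot b_n
\]
converge strongly in $L^2(Q_T)$. By \eqref{eq:Fn} and the weak convergence of $G_n$ and $j_n$,
\[
\chi_n(\rho_n)\beta'(u_n)\cdot F_n\weakto\beta'(u)\cdot(\nabla\rho^\gamma+Jb)\qquad\text{in }L^1(Q_T).
\]
Finally, \eqref{eq:datan} gives $\rho_n^0\chi_n(\rho_n^0)\beta(u_n^0)\to\rho^0\beta(u^0)$ in $L^1(\T)$.

Let $\phi\in C_c^\infty([0,T)\times\T)$. Letting $n\to\infty$ in \eqref{eq:ren} and using \eqref{eq:rem}, we obtain
\begin{multline*}
\Big|\int\rho^0\beta(u^0)\phi(0)\,dx+\iint\rho\beta(u)(\partial_t\phi+u\cdot\nabla\phi)\,dxdt\\
-\iint\St\beta'(u)\cdot\nabla\phi+\beta'(u)\cdot(\nabla\rho^\gamma+Jb)\,\phi\,dxdt\Big|\le\frac CL\|\phi\|_{L^\infty}.
\end{multline*}
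As $L\to\infty$, $\beta_L^l(u)\to u^l$ and $(\beta_L^l)'(u)$ tends to the $l$-th coordinate vector, pointwise. The functions $\rho^0|u^0|$, $\rho|u|$, $\rho|u|^2$, $\St$, $\nabla\rho^\gamma$ and $Jb$ are integrable. By \eqref{eq:tb} and dominated convergence, we obtain the $l$-th component of (3).

\smallskip
\emph{The velocity gradient.} Let again $\beta=\beta_L^l$. Since $\rho_n,u_n\in L^2_tH^1$ and $\rho_n$ is bounded above and below, the chain rule gives
\[
\nabla\big(\mu(\rho_n)\beta(u_n)\big)=\sqrt{\mu(\rho_n)}\,\MT_n^T\beta'(u_n)+\sqrt{\rho_n}\,\beta(u_n)\nabla\psi(\rho_n).
\]
By \eqref{eq:conv} and the weak convergence of $\MT_n$ and $\nabla\psi(\rho_n)$ in $L^2(Q_T)$, the same identity holds for $(\rho,u,\MT)$ in the sense of distributions. Moreover $\mu(\rho)|u|\le C\psi(\rho)\sqrt\rho\,|u|$ is integrable. Letting $L\to\infty$ by dominated convergence, we obtain the $l$-th row of (4). This completes the proof.
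\end{proof}

\end{document}
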